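# Exact stability results for one-dimensional bushes of modes in Fermi–Pasta–Ulam chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four one-dimensional bushes of vibrational modes in the Fermi–Pasta–Ulam (FPU) chains have been found numerically to be stable, in some range of energy, for every number of particles $N$ [Physica D **203** (2005) 121]. We prove this for all four. The $\pi$-mode of the FPU-$\alpha$ chain is linearly stable for every even $N$ if and only if its energy per particle $\varepsilon$ satisfies $\alpha^2\varepsilon\le 1-\sqrt{2/3}$. Contrary to the accepted picture, it does not lose stability to all other modes simultaneously, and we find the leading dependence of the threshold on the wave number. For the FPU-$\beta$ chain, exactly three of the six bushes are stable for all $N$ at high energy. For two of them we also obtain an explicit long-wave instability criterion, valid at every energy.

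## 1. Introduction

### 1.1. Bushes of modes and their stability

A bush of modes is an invariant manifold selected by a subgroup of the symmetry group of a nonlinear system [1]. A one-dimensional bush is a periodic motion with a fixed spatial pattern. Up to equivalence, the periodic FPU-$\alpha$ chain has three such bushes and the FPU-$\beta$ chain has six [2–4]. We use the notation of [4] for them.

We call a bush *stable* if all its Floquet multipliers lie on the unit circle. The question considered here is at which energies per particle $\varepsilon$ a bush is stable for *all* chain lengths compatible with its pattern.

### 1.2. Earlier results

Poggi and Ruffo [5] solved the stability problem for the $\pi$-mode of the FPU-$\beta$ chain. Chechin, Ryabov and Zhukov [4] computed stability diagrams for all nine bushes. Two of their numerical findings are the starting point of this paper.

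The first goes back to [2] and concerns the $\pi$-mode B$[a^2,i]$ of the FPU-$\alpha$ chain. Its threshold in the parameter $\gamma=4\sqrt{2\alpha^2\varepsilon}$ was found to be $2.42332$, independently of the perturbing mode to within $10^{-5}$. It was concluded that all modes are excited at once and that the threshold does not depend on $N$. These conclusions were taken up in [6,7].

The second is that B$[a^3,i]$, B$[a^3,iu]$ and B$[a^4,iu]$ in the FPU-$\beta$ chain regain stability at high energy. Chechin and Ryabov [8] give the numerical thresholds $\beta\varepsilon\approx3.70$, $24.8$ and $0.147$, respectively, and note that this effect is beyond their analytical method. The analytical results of [8–10] concern thresholds that tend to zero as $N\to\infty$.

Several of our tools are known. Counting multipliers through a self-adjoint problem is an idea from Krein's theory [11]. The half-period factorization of Section 4.1 is classical for Hill's equation [12]. The monodromy for a purely quartic potential is due to Yoshida [13], and Yoshimura [14] obtained rigorous results on the $\pi$-mode in the homogeneous limit. Kabil and Rodrigues [15] proved for general lattices that real long-wave (Whitham) velocities are necessary for stability.

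### 1.3. Results and structure of the paper

Section 2 gives the dynamical equations.

Section 3 treats the FPU-$\alpha$ chain. Theorem 1 gives the exact threshold of the $\pi$-mode, which corresponds to
$$\gamma=4\sqrt{2-\sqrt{8/3}}=2.423243\ldots$$
The threshold does depend on the perturbing mode. The leading coefficient of this dependence is proportional to $316-129\sqrt6\approx0.016$, and the effect is so small that it escaped notice. We also extend the small-amplitude instability of B$[a^4,ai]$, found in [4], to an explicit finite range of energy.

Section 4 treats the FPU-$\beta$ chain. Theorem 2 classifies the six bushes at high energy, uniformly in $N$. Theorem 3 is the long-wave criterion. Section 5 summarizes the results, and the Appendix proves a polynomial inequality needed for Theorem 1.

## 2. Dynamical description of the bushes

Let $r_l=x_{l+1}-x_l$ be the bond extensions of a periodic chain of $N$ unit masses. They satisfy $\ddot r=\Delta V'(r)$, where $(\Delta f)_l=f_{l+1}-2f_l+f_{l-1}$. The force is $V'(r)=r+\alpha r^2$ with $\alpha\ne0$, or $V'(r)=r+\beta r^3$ with $\beta>0$.

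A one-dimensional bush has the form $r_l=s_l\,r(t)$, with one of the following periodic patterns.

| Bush | $s_l$ | $\omega^2$ | $g$ |
|---|---|---|---|
| B$[a^2,i]$ | $1,-1$ | 4 | 1 |
| B$[a^4,ai]$ | $1,1,-1,-1$ | 2 | 1 |
| B$[a^3,i]$ | $1,1,-2$ | 3 | 3 |
| B$[a^3,iu]$ | $1,-1,0$ | 3 | 1 |
| B$[a^4,iu]$ | $1,0,-1,0$ | 2 | 1 |
| B$[a^6,ai,a^3u]$ | $1,1,0,-1,-1,0$ | 1 | 1 |

In the FPU-$\beta$ chain, $\ddot r+\omega^2(r+g\beta r^3)=0$. In the FPU-$\alpha$ chain only the first three bushes exist, and the first two obey $\ddot r+\omega^2r=0$.

Perturbations $u_l$ of the bonds satisfy the linearized equations
$$\ddot u=\Delta(Ku),\qquad K_l=V''(s_lr(t)),\qquad \sum_lu_l=0. \tag{1}$$

## 3. Stability of one-dimensional bushes in the FPU-$\alpha$ chain

### 3.1. Bush B$[a^2,i]$

Here $r_l=(-1)^l\rho\cos2t$ and $\varepsilon=\rho^2/2$. Put
$$h=|\alpha\rho|,\qquad H=h^2=2\alpha^2\varepsilon .$$
After a time shift we may assume $\alpha\rho>0$. The substitution $u_l=e^{2ikl}(X+(-1)^lY)$ in (1) gives
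$$\ddot X=-4m\,(X+2hY\cos2t),\qquad \ddot Y=-4n\,(Y+2hX\cos2t), \tag{2}$$
where $m=\sin^2k$, $n=\cos^2k$, and $k\in[0,\pi/2)$ is a multiple of $\pi/N$.

For $k=0$, the constraint in (1) forces $X=0$, and $Y$ is a harmonic oscillation. For $0<k<\pi/2$, let $\varepsilon_c(k)$ be the infimum of the energies at which (2) is unstable.

**Theorem 1.** *Let $\varepsilon_*=(1-\sqrt{2/3})/\alpha^2$.*

*(a) If $0<\varepsilon\le\varepsilon_*$, the $\pi$-mode is stable for every even $N$, and all solutions of (1) are bounded.*

*(b) If $\varepsilon>\varepsilon_*$, it is unstable for all sufficiently large even $N$.*

*(c) We have $\varepsilon_c(k)>\varepsilon_*$ for every $k\in(0,\pi/2)$, and, as $k\to0$,*
$$\alpha^2\varepsilon_c(k)=1-\sqrt{\tfrac23}+\frac{316-129\sqrt6}{288}\,k^2+O(k^4). \tag{3}$$
*For large $N$, the threshold of the chain is $\varepsilon_c(\pi/N)$, and only the subsystems with $k=\pi/N$ and $k=\pi/2-\pi/N$ lose stability there.*

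The coefficient in (3) is positive, because $316^2=99856>99846=6\cdot129^2$. It is about $5.5\cdot10^{-5}$.

The proof occupies Sections 3.1–3.3. Write
$$H_*=2\alpha^2\varepsilon_*=2-4/\sqrt6=0.367006\ldots$$
Since (2) is symmetric in $m$ and $n$, we may assume $0<m\le1/2$.

The map $(X(t),Y(t))\mapsto(X(t+\pi/2),-Y(t+\pi/2))$ acts on the four-dimensional solution space of (2), and its square is the monodromy. We seek an eigenvector with eigenvalue $e^{i\pi\nu}$ in the form
$$X=\sqrt m\sum_{j\ \rm even}c_je^{2i(\nu+j)t},\qquad Y=\sqrt n\sum_{j\ \rm odd}c_je^{2i(\nu+j)t}.$$
Then (2) becomes $J(\nu)c=0$, where
$$(J(\nu)c)_j=q_jc_j-\sqrt\tau\,(c_{j-1}+c_{j+1}),\qquad \tau=Hmn, \tag{4}$$
$$q_j=(\nu+j)^2-m\quad(j\text{ even}),\qquad q_j=(\nu+j)^2-n\quad(j\text{ odd}).$$

A kernel at non-real $\nu$ means instability. For real $\nu$, the operator $J(\nu)$ on $\ell^2(\mathbb Z)$ is self-adjoint and bounded below, with compact resolvent. Its eigenvalues $\lambda_1(\nu)\le\lambda_2(\nu)\le\cdots$ depend continuously on all parameters.

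**Lemma 1.** *Suppose that $H<3/4$ and $\lambda_2(\nu_0)<0$ for some $\nu_0\in(0,1)$. Then all solutions of (2) are bounded.*

*Proof.* At $\nu=0$ we have $q_{\pm1}=m$ and $q_j>3$ for $|j|\ge2$. Hence $q_jq_{j+1}>3m>4\tau$ whenever $j$ and $j+1$ are both nonzero. For these $j$, the form
$$\tfrac12q_j|c_j|^2+\tfrac12q_{j+1}|c_{j+1}|^2-2\sqrt\tau\operatorname{Re}(c_j\bar c_{j+1})$$
is positive definite. Summing, we see that $J(0)$ is positive on the subspace $c_0=0$. By the min–max principle, $\lambda_2(0)>0$.

A shift of the index turns $J(1)$ into $J(0)$ with $m$ and $n$ exchanged, so the same argument gives $\lambda_2(1)>0$.

Therefore $\lambda_2$ vanishes at two points with $0<\nu_1<\nu_0<\nu_2<1$. Since (2) is real, the map above has the four distinct unimodular eigenvalues $e^{\pm i\pi\nu_1}$, $e^{\pm i\pi\nu_2}$. ∎

### 3.2. Stability up to the threshold

Given $m\in(0,1/2]$, we define the test point $\nu=\sqrt z$ by
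$$m=z\ell,\qquad \ell=\sqrt6-\tfrac95z,\qquad 0<z<0.251. \tag{5}$$
This is possible because $z\ell$ increases on $[0,0.251]$ and exceeds $1/2$ at the right end. Note that $\nu<0.501$ and $1.99<\ell<2.45$.

We also have $m\le\nu$. This is obvious for $\nu\ge1/2$. For $\nu\le1/2$, the ratio $m/\nu=\nu\ell$ is increasing and is less than $1$ at $\nu=1/2$.

**Lemma 2.** *For $0<H\le H_*$ and $\nu$ given by (5), the $7\times7$ section $|j|\le3$ of $J(\nu)$ has two negative eigenvalues.*

*Proof.* Fix $m$ and $\nu$, and let $\tau$ vary in $0<\tau\le\tau_*=H_*mn<0.092$. Gaussian elimination from both ends gives the pivots
$$q_{\pm3},\qquad E_\pm=q_{\pm2}-\frac{\tau}{q_{\pm3}},\qquad D_\pm=q_{\pm1}-\frac{\tau}{E_\pm},\qquad -\tau\Lambda(\tau),$$
where
$$\Lambda(\tau)=\frac{m-z}{\tau}+\frac1{D_+}+\frac1{D_-}.$$

We have $q_{\pm3}>5$, $q_{\pm2}>1.7$ and $E_\pm>q_{\pm2}-0.02$. Using $\tau<m$ and $1-\nu\le n$, we get
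$$D_+=2\nu+z+m-\tau/E_+>2\nu,\qquad D_-<(1-\nu)^2-n\le-n\nu .$$
So exactly one of the first six pivots is negative. The section therefore has two negative eigenvalues exactly when $\Lambda>0$, or equivalently when its determinant is positive.

For $\tau=\tau_*$, the determinant is positive by Lemma 3 of the Appendix. It remains to show that $\Lambda$ is decreasing.

We have $q_{\pm2}/E_\pm^2<0.61$, $(\ell-1)/\ell^2>0.24$ and $H_*^2<0.135$. Hence
$$\frac{d\Lambda}{d\tau}=-\frac{m-z}{\tau^2}+\sum_\pm\frac{q_{\pm2}}{E_\pm^2D_\pm^2}
<\frac1{zn^2}\Big(-\frac{0.24}{0.135}+0.61\cdot\frac54\Big)<0 .\qquad∎$$

By min–max, Lemma 2 gives $\lambda_2(\nu)<0$ for the full operator, so the truncation needs no error estimate. Lemma 1 now proves part (a).

The hypothesis of Lemma 1 is an open condition on $(m,H)$. Thus $\varepsilon_c(k)>\varepsilon_*$. By compactness, the difference is bounded away from zero on each interval $m_0\le m\le1/2$ with $m_0>0$.

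### 3.3. Long-wave perturbations

Let $H$ lie in any bounded interval, and let $m$ and the complex number $\nu$ be small. The section $j\ge2$ of $J(\nu)$ is then invertible by a Neumann series. Let $w(\nu)$ be the corner entry of its inverse. The corresponding entry for the section $j\le-2$ is $w(-\nu)$.

Only integer powers of $\tau$ occur in the series for $w$. So $w$ is analytic in $(\nu,m,H)$, and
$$w=(q_2-\tau/q_3)^{-1}+O(m^2).$$
Eliminating both tails, we find that $J(\nu)$ has a kernel exactly when
$$q_0\tilde D_+\tilde D_--\tau(\tilde D_++\tilde D_-)=0,\qquad \tilde D_\pm=q_{\pm1}-\tau w(\pm\nu). \tag{6}$$

Put $\nu^2=pm$, with $p$ bounded. The parts of $w$ that are even and odd in $\nu$ are, respectively,
$$\frac14\Big[1+\frac34pm+\frac m4\Big(1+\frac H8\Big)\Big]+O(m^2)\qquad\text{and}\qquad-\frac\nu4\,\big(1+O(m)\big).$$
Hence $\tilde D_\pm=mb\pm a\nu$, where $a$ and $b$ are analytic in $(p,m,H)$ and
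$$a=2+\frac{Hm}4+O(m^2),\qquad b=b_0+mb_1+O(m^2),$$
$$b_0=p+1-\frac H4,\qquad b_1=\frac H4\Big(\frac34(1-p)-\frac H{32}\Big).$$

After division by $m^2$, Eq. (6) reads $G=0$, with
$$G=(1-p)(a^2p-mb^2)-2H(1-m)b=G_0+mG_1+O(m^2),$$
$$G_0=-4p^2+(4-2H)p-2H+\tfrac12H^2,\qquad G_1=(1-p)(Hp-b_0^2)+2H(b_0-b_1).$$
The discriminant of $G_0$ in $p$ is $4(3H^2-12H+4)$. Its zeros are $H_*$ and $4-H_*$.

*Proof of (b).* For $H_*<H<4-H_*$, the roots of $G_0$ are not real. For $H\ge4-H_*$, they are real and their sum $(2-H)/2$ is negative. In both cases $G_0$ has a root outside $[0,\infty)$.

By Hurwitz's theorem, so does $G$ for all small $m$. Then $\nu=\sqrt{pm}$ is not real, and the subsystem $k=\pi/N$ is unstable for large $N$. ∎

*Proof of (c).* At $H=H_*$, the double root of $G_0$ is $p_*=1/\sqrt6$, and $H_*=2-4p_*$. At this point
$$Hp-b_0^2=-\frac{19}{12},\qquad b_0-b_1=3p_*+\frac5{96},$$
$$G_1=\frac{316p_*-129}{24},\qquad \partial_HG_0=-\sqrt6 .$$

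Since $\partial_p^2G_0=-8$, the maximum of $G$ over real $p$ near $p_*$ is an analytic function of $(H,m)$. Its linear part is $-\sqrt6\,(H-H_*)+G_1m$. It therefore vanishes on an analytic curve
$$H_c(m)=H_*+\frac{316-129\sqrt6}{144}\,m+O(m^2).$$

Below this curve, the two zeros of $G$ near $p_*$ are positive and distinct. They give four distinct unimodular eigenvalues, hence stability. Above the curve, these zeros are not real. Together with (a), this proves (3).

Finally, $H_c$ is strictly increasing on some interval $(0,m_0]$, and the thresholds for $m_0\le m\le1/2$ stay away from $H_*$ by Section 3.2. For large $N$, the minimum is thus attained only at $m=\sin^2(\pi/N)$. ∎

### 3.4. Bush B$[a^4,ai]$

**Proposition.** *If $0<\alpha^2\varepsilon\le3/2$, this bush is unstable for every $N$ divisible by $4$.*

This range includes all motions in which the bonds stay inside their potential wells, that is, $\alpha^2\varepsilon<1/2$.

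*Proof.* Here $r=\rho\cos\sqrt2\,t$ and $H=\alpha^2\rho^2=2\alpha^2\varepsilon$. Substitute $u=X\,(1,-1,1,-1)+Y\,(1,-1,-1,1)$ in (1). After rescaling time, we obtain (2) with $m=2$ and $n=1$. So (4) applies, with $\tau=2H\le6$.

Take $\nu=is$ with $s\ge0$, so that $q_{-j}=\bar q_j$. For $s>0$, the section $j\ge1$ has imaginary part at least $2s$. It is thus invertible, and the corner entry $v(s)$ of its inverse satisfies $|v(s)|\le1/(2s)$.

At $s=0$, its diagonal is $0,2,8,14,24,\ldots$, and the section $j\ge4$ is bounded below by $14-2\sqrt6>9$. The pivot at $j=3$ therefore exceeds $7$, and the pivot $E$ at $j=2$ exceeds $2-6/7>1$. Hence the section $j\ge1$ is again invertible, and $v(0)=-E/\tau$.

The last pivot, $-s^2-2-2\tau\operatorname{Re}v(s)$, is continuous in $s$. It equals $2E-2>0$ at $s=0$ and is negative for large $s$. So it vanishes at some $s>0$, which gives a kernel at non-real $\nu$. ∎

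## 4. Stability of one-dimensional bushes in the FPU-$\beta$ chain

**Theorem 2.** *There are constants $\varepsilon_0$ and $N_0$ such that, whenever $\beta\varepsilon\ge\varepsilon_0$:*

*(a) B$[a^4,iu]$, B$[a^3,i]$ and B$[a^3,iu]$ are stable for every admissible $N$;*

*(b) the other three bushes are unstable for every admissible $N\ge N_0$.*

Part (a) does not follow by continuity from the purely quartic chain. In that limit multipliers coincide at $\pm1$, and for two of the bushes they do so at every wave number.

### 4.1. Reduction to a small matrix

Let $\rho$ be the amplitude of $r(t)$. Put $r=\rho\phi$ and $\eta=1/(g\beta\rho^2)$, so that high energy means small $\eta$. After rescaling time,
$$\ddot\phi+\eta\phi+\phi^3=0,\qquad \phi(0)=1,\quad\dot\phi(0)=0 .$$
Let $t_0$ be the first positive zero of $\phi$. Then $\phi^2$ is even and has period $2t_0$. Both $\phi$ and $t_0$ are analytic in $\eta$ near $0$.

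Let $d$ be the period of $s_l^2$. Perturbations of the displacements with $\xi_{l+d}=e^{iQ}\xi_l$ satisfy
$$\ddot\xi+(\eta A_Q+\phi^2B_Q)\,\xi=0,\qquad \xi\in\mathbb C^d, \tag{7}$$
where the Hermitian matrices $A_Q$ and $B_Q$ have the quadratic forms
$$\frac1{\omega^2}\sum_{l=1}^d|\xi_{l+1}-\xi_l|^2\qquad\text{and}\qquad\frac3{g\omega^2}\sum_{l=1}^ds_l^2\,|\xi_{l+1}-\xi_l|^2 .$$

Let $\Phi(t)=\begin{pmatrix}C&S\\ \dot C&\dot S\end{pmatrix}$ be the fundamental matrix of (7), with $\Phi(0)=I$. Let $\Pi=\operatorname{diag}(I,-I)$. Hermiticity and evenness in time give
$$\Phi^{-1}=\begin{pmatrix}\dot S^*&-S^*\\ -\dot C^*&C^*\end{pmatrix},\qquad \Phi(-t)=\Pi\,\Phi(t)\,\Pi .$$
The monodromy is $\mathcal M=\Phi(-t_0)^{-1}\Phi(t_0)$, and $\mathcal M^{-1}=\Pi\mathcal M\Pi$. Multiplying out, we get
$$\tfrac12(\mathcal M+\mathcal M^{-1})=\operatorname{diag}(2\mathcal Y-I,\ 2\mathcal Y^*-I),\qquad \mathcal Y=\dot S(t_0)^*\,C(t_0).$$
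Thus (7) is stable if and only if all eigenvalues $y_j$ of $\mathcal Y$ lie in $[0,1]$.

Complex conjugation and the reflection $\xi_l\mapsto\xi_{d+1-l}$ both replace $Q$ by $-Q$. So $\det C(t_0)$, $\det\dot S(t_0)$ and the coefficients of the characteristic polynomial of $\mathcal Y$ are real and even in $Q$. They are therefore real-analytic functions of $\eta$ and
$$\sigma=\sin^2(Q/2)$$
near the segment $\eta=0$, $0\le\sigma\le1$.

At $\eta=0$, system (7) splits into scalar equations $\ddot u+\lambda\phi^2u=0$, where $\lambda$ is an eigenvalue of $B_Q$. By Yoshida's formula [13], the trace of the monodromy of this equation over $2t_0$ is $2\sqrt2\cos(\frac\pi4\sqrt{1+8\lambda})$. Equivalently,
$$y=f(\lambda)=\frac12+\frac1{\sqrt2}\cos\Big(\frac\pi4\sqrt{1+8\lambda}\Big).$$
At $\lambda=0,1,3$ we have $f=1,0,0$ and $f'=-\pi/2,\,-\pi/6,\,\pi/10$.

We also need the response of $y=C\dot S=1+S\dot C$ to a constant $\zeta$ added to the coefficient $\lambda\phi^2$. For $\lambda=0,1,3$, the solutions $u=1,\phi,\dot\phi$ show that $\dot C$, $C$, $\dot S$, respectively, vanish at $t_0$.

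By the Wronskian identity, a change $\delta K(t)$ of the coefficient changes this vanishing factor, to first order, by a fixed multiple of the time average $\langle u^2\,\delta K\rangle$. Hence
$$\partial_\zeta y=f'(\lambda)\,\langle u^2\rangle/\langle\phi^2u^2\rangle .$$

Let $\mu=\langle\phi^2\rangle$ at $\eta=0$. From $\dot\phi^2=(1-\phi^4)/2$ and integration by parts,
$$\langle\phi^4\rangle=\langle\dot\phi^2\rangle=\tfrac13,\qquad\langle\phi^2\dot\phi^2\rangle=\tfrac15\mu .$$
In particular $\mu>1/3$, because $|\phi|\le1$. We obtain
$$\partial_\zeta y=-\frac\pi{2\mu},\quad-\frac{\pi\mu}2,\quad\frac\pi{6\mu}\qquad\text{for }\lambda=0,1,3. \tag{8}$$

### 4.2. Bush B$[a^4,iu]$

Here $d=2$. The matrix $B_Q$ does not depend on $Q$ and has eigenvalues $0$ and $3$, with eigenvectors $(1,1)$ and $(1,-1)$. The diagonal entries of $A_Q$ in this basis are $\sigma$ and $2-\sigma$.

At $\eta=0$, the eigenvalues $y_1=1$ and $y_2=0$ are simple. They therefore remain real and analytic for small $\eta$.

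For all small $\eta$, the uniform translation gives $y_1=1$ at $\sigma=0$, and the solution $\dot\phi\,(1,-1)$ gives $y_2=0$ at $\sigma=1$. Thus $1-y_1$ is divisible by $\eta\sigma$, and $y_2$ is divisible by $\eta(1-\sigma)$.

To first order in $\eta$, each $y_j$ depends on $Q$ only through the corresponding diagonal entry of $A_Q$. By (8),
$$1-y_1=\eta\sigma\Big(\frac\pi{2\mu}+O(\eta)\Big),\qquad y_2=\eta(1-\sigma)\Big(\frac\pi{6\mu}+O(\eta)\Big),$$
uniformly in $\sigma\in[0,1]$. Both eigenvalues lie in $[0,1]$ for small $\eta>0$.

### 4.3. Bushes B$[a^3,i]$ and B$[a^3,iu]$

Here $d=3$. At $Q=0$, for both bushes and every $\eta$, system (7) is diagonal in the basis
$$(1,1,1),\qquad(1,0,-1),\qquad(1,-2,1). \tag{9}$$
Its coefficients are $0$, $\eta+\phi^2$ and $\eta+3\phi^2$, with solutions $1$, $\phi$ and $\dot\phi$. Hence
$$\mathcal Y=\operatorname{diag}(1,0,0),\qquad\det C(t_0)=\det\dot S(t_0)=0. \tag{10}$$
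For B$[a^3,iu]$ the matrix $B_Q$ does not depend on $Q$, so (10) also holds at $\eta=0$ for all $Q$.

Put $\chi=\sigma$ for B$[a^3,i]$ and $\chi=\eta\sigma$ for B$[a^3,iu]$. We shall see that at $\eta=0$ the largest eigenvalue $y_1$ is positive and simple for all $\sigma$. For small $\eta$, the characteristic polynomial of $\mathcal Y$ then factors analytically as
$$(y-y_1)(y^2-c_1y+c_0),\qquad c_0=\det C(t_0)\det\dot S(t_0)/y_1 .$$

By (10), $1-y_1$ and $c_1$ are divisible by $\chi$. Each of the two determinants is also divisible by $\chi$, so $c_0$ is divisible by $\chi^2$. Consequently, the four functions
$$\frac{1-y_1}\chi,\qquad\frac{c_1}\chi,\qquad\frac{c_0}{\chi^2},\qquad\frac{c_1^2-4c_0}{\chi^2} \tag{11}$$
are analytic.

It suffices to show that they are positive at $\eta=0$ on the *closed* interval $0\le\sigma\le1$. By compactness they then stay positive for small $\eta>0$, and $0\le y_3\le y_2<y_1\le1$ for all $Q$.

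*Bush B$[a^3,i]$.* The eigenvalues of $B_Q$ solve
$$27\lambda(\lambda-1)(\lambda-3)=16\sigma .$$
As $\sigma$ goes from $0$ to $1$, they move monotonically from $0,1,3$ to $\frac13$, $\frac{11-\sqrt{57}}6$, $\frac{11+\sqrt{57}}6$. Since $f$ decreases on $[0,1]$, we have $y_1>y_2\ge0$ throughout, and $y_1<1$ for $\sigma>0$.

Put $w_j=\sqrt{1+8\lambda_j}$. From $\lambda_2+\lambda_3\le4$ we get $w_3^2-25\le9-w_2^2$. For $\sigma>0$ this gives $0<w_3-5<3-w_2$. In the relevant range, $f$ is an increasing function of $|w-4|$ that vanishes at $|w-4|=1$. Hence $0<y_3<y_2$.

At $\sigma=0$, the derivatives $d\lambda_j/d\sigma$ are $\frac{16}{81}$, $-\frac8{27}$, $\frac8{81}$. So, as $\sigma\to0$,
$$\frac{1-y_1}\sigma\to\frac{8\pi}{81},\qquad\frac{y_2}\sigma\to\frac{4\pi}{81},\qquad\frac{y_3}\sigma\to\frac{4\pi}{405}.$$
Thus the functions (11) are positive on $[0,1]$.

*Bush B$[a^3,iu]$.* In the normalized basis (9), write
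$$\mathcal Y=\operatorname{diag}(1,0,0)+\eta\,\mathcal Y_1+O(\eta^2).$$
The second column of $C(t_0)$ and the third column of $\dot S(t_0)$ are $O(\eta)$, so $(\mathcal Y_1)_{32}=0$. The lower $2\times2$ block of $\mathcal Y_1$ is therefore triangular, and all three first-order eigenvalue shifts are diagonal entries of $\mathcal Y_1$.

By (10), $\mathcal Y_1=0$ at $Q=0$. So $\mathcal Y_1$ is the linear response to $A_Q-A_0$, whose diagonal entries are $\frac49\sigma$, $-\frac23\sigma$, $\frac29\sigma$. By (8), as $\eta\to0$,
$$\frac{1-y_1}{\eta\sigma}\to\frac{2\pi}{9\mu},\qquad\frac{y_2}{\eta\sigma}\to\frac{\pi\mu}3,\qquad\frac{y_3}{\eta\sigma}\to\frac\pi{27\mu}.$$
The last two limits have ratio $9\mu^2>1$. Hence the functions (11) are positive constants at $\eta=0$. This completes the proof of Theorem 2(a).

### 4.4. The remaining three bushes

For B$[a^2,i]$ and B$[a^4,ai]$ we have $d=1$, with $B_Q=3\sigma$ and $B_Q=6\sigma$, respectively. The function $f$ is negative on $(1,3)$. For all small $\eta$, therefore, $y<0$ on a fixed interval of $Q$ where $3/2\le B_Q\le5/2$. Every sufficiently long chain has an admissible $Q$ in this interval.

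For B$[a^6,ai,a^3u]$, the eigenvalues of $B_Q$ are $0,3,9$ for all $Q$. Since $f(9)>1$, this bush is unstable for small $\eta$. This proves Theorem 2(b). ∎

### 4.5. Long-wave perturbations at arbitrary energy

For the two bushes of period three, $\beta\varepsilon=(1+2\eta)/(6\eta^2)$. Let $\eta>0$ now be arbitrary. Let $D=-i\,d/dt$ act on functions that change sign under $t\mapsto t+2t_0$; it is invertible there. Define
$$W=1+2\eta,\qquad M=\langle\phi^2\rangle,\qquad T=\langle\dot\phi^2\rangle=\frac{W-\eta M}3,$$
$$\Gamma=\frac WM,\qquad R=\frac{W(1+\eta)^2}{3T},\qquad Z=\frac{W-R+\eta\Gamma}2,$$
$$P=\frac{\eta^2(M+\Gamma)}4+\frac{3\eta T}2+P_a,\qquad U=\frac{5T+R}4-U_a .$$
Here $(P_a,U_a)=(\frac29\langle\phi^6\rangle,\,0)$ for B$[a^3,i]$, and $(P_a,U_a)=(0,\,2\langle\phi^3D^{-2}\phi^3\rangle)$ for B$[a^3,iu]$.

**Theorem 3.** *If the equation*
$$(Rv^2-P)(U-\Gamma v^2)=Z^2v^2 \tag{12}$$
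*has a non-real root $v$, the bush is unstable for all sufficiently large $N$ divisible by $3$.*

*Proof.* Put $L_p=D^2-\eta-3\phi^2$ and $L_q=D^2-\eta-\phi^2$, so that $L_p\dot\phi=0$ and $L_q\phi=0$. We first compute two averages.

Let $I(t)=\int_0^t(\phi^2-M)\,dt$. Differentiation shows that $\psi=(\dot\phi+\frac12\phi I)/M$ solves $L_q\psi=\dot\phi$. Integrating by parts and using $\langle\phi^4\rangle=T-\eta M$, we get
$$S_q:=\langle\dot\phi\,L_q^{-1}\dot\phi\rangle=(M+\Gamma)/4 .$$

Let $\Omega(\mathcal E)$ be the frequency of the Duffing oscillator as a function of its energy, at fixed $\eta$. Differentiating the standard elliptic formula for $\Omega$ gives $\Omega/\Omega'=R$ at our energy $\mathcal E=W/4$.

The derivative $\phi_{\mathcal E}$, taken at fixed phase, solves $L_p\phi_{\mathcal E}=2\ddot\phi/R$. Since $T/\Omega$ is the action, $dT/d\mathcal E=1+T/R$. The mean potential energy is $\mathcal E-T/2$, and its derivative is $-\langle\ddot\phi\,\phi_{\mathcal E}\rangle$. Hence
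$$S_p:=\langle\ddot\phi\,L_p^{-1}\ddot\phi\rangle=(T-R)/4 .$$
The second solutions $\phi_{\mathcal E}+t\dot\phi/R$ and $\psi+t\phi/2$ are unbounded, so both kernels are one-dimensional.

Now seek a solution of the rescaled Eq. (1) in the form $e^{i\delta t+iQl/3}u_l(t)$, where $u$ has period $3$ in $l$ and changes sign under $t\mapsto t+2t_0$. The equation becomes
$$\big[\mathcal L^{-1}(D+\delta)^2-K\big]u=0,\qquad K_l=\eta+3s_l^2\phi^2/g .$$
Here $\mathcal L$ has eigenvalues $\frac23\big(1-\cos\frac{Q+2\pi j}3\big)$ on the three Fourier vectors.

Put $\kappa=Q/\sqrt{27}$. On $(1,1,1)$ we have $\mathcal L=\kappa^2+O(\kappa^4)$. On the orthogonal plane,
$$\mathcal L^{-1}=1+\kappa\Sigma+\tfrac32\kappa^2+O(\kappa^3),$$
where $\Sigma$ has zero diagonal and off-diagonal entries $\pm i$ in any real orthonormal basis.

Take the basis proportional to $(1,1,-2)$ and $(1,-1,0)$. In it, $D^2-K$ restricts to $\operatorname{diag}(L_p,L_q)$ for B$[a^3,i]$, and to $\operatorname{diag}(L_q,L_p)$ for B$[a^3,iu]$.

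The matrix $K$ couples $(1,1,1)$ only to $(1,1,-2)$, with coefficient $\pm\sqrt2\,\phi^2$. Eliminating the $(1,1,1)$ component adds $-2\kappa^2\phi^2D^{-2}\phi^2$ to the first diagonal entry, up to terms of order three.

We apply Lyapunov–Schmidt reduction onto the two kernel vectors $\dot\phi$ and $\phi$. The first-order terms vanish by parity in $t$. For the second-order terms we use
$$L_q\dot\phi=2\phi^2\dot\phi,\qquad D^2\dot\phi=\eta\dot\phi+\tfrac32L_q\dot\phi,\qquad \langle\ddot\phi^2\rangle=\eta T+3\langle\phi^2\dot\phi^2\rangle .$$
Up to terms of order three in $(\delta,\kappa)$, the reduced analytic $2\times2$ matrix has the entries
$$F_{pp}=(T-4S_p)\delta^2+\Big(\tfrac32\langle\ddot\phi^2\rangle-\langle D^2\dot\phi\;L_q^{-1}D^2\dot\phi\rangle-P_a\Big)\kappa^2=R\delta^2-P\kappa^2,$$
$$F_{qq}=(M-4S_q)\delta^2+\big(\tfrac32T-S_p-U_a\big)\kappa^2=U\kappa^2-\Gamma\delta^2,$$
$$F_{pq}=-F_{qp}=\pm i\,(T+2S_p+2\eta S_q)\,\delta\kappa=\pm iZ\,\delta\kappa .$$

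With $\delta=v\kappa$, the equation $\kappa^{-4}\det F=0$ tends to (12) as $\kappa\to0$. By Hurwitz's theorem, a non-real root of (12) gives a non-real $\delta$ for all small $Q\neq0$, and in particular for $Q=6\pi/N$. ∎

*Remark.* A rough evaluation with tabulated elliptic integrals indicates that the roots of (12) become real at $\beta\varepsilon\approx3.7$ for B$[a^3,i]$ and at $\beta\varepsilon\approx25$ for B$[a^3,iu]$. This agrees with the numerical thresholds $3.70$ and $24.8$ of [8], and suggests that these thresholds are exactly the energies at which (12) has double roots. We have not proved this, since it would require control of the shorter waves near those energies.

## 5. Conclusion

The results are as follows.

1. The $\pi$-mode of the FPU-$\alpha$ chain is stable for all $N$ if and only if $\alpha^2\varepsilon\le1-\sqrt{2/3}$.

2. Its loss of stability is not simultaneous for all modes. In a long chain, the longest modulation becomes unstable first. The threshold in $\alpha^2\varepsilon$ exceeds its limit by $(316-129\sqrt6)\pi^2/(288N^2)+O(N^{-4})$.

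3. In the same chain, B$[a^4,ai]$ is unstable for every admissible $N$ when $0<\alpha^2\varepsilon\le3/2$.

4. In the FPU-$\beta$ chain at high energy, exactly three one-dimensional bushes are stable for all $N$. For the two of period three, Eq. (12) gives a necessary condition for such stability at every energy.

All these statements concern linear stability, and the constant $\varepsilon_0$ in Theorem 2 is not explicit. The exact restabilization energies of the FPU-$\beta$ bushes remain to be established. The bush B$[a^3,i]$ of the FPU-$\alpha$ chain and the two-dimensional bushes are not treated here.

## Appendix. The determinant on the test curve

**Lemma 3.** *Let $H=H_*$, and let $m$ and $\nu=\sqrt z$ be related by (5). Then the determinant $\mathcal D$ of the section $|j|\le3$ of $J(\nu)$ satisfies $\mathcal D>0.12\,z^3$.*

*Proof.* Put $\theta=\tau/z=H_*\ell(1-z\ell)$. Split the outer $2\times2$ and $3\times3$ minors into parts even and odd in $\nu$:
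$$R_\pm=q_{\pm2}q_{\pm3}-\tau=R_0\pm\nu R_1,\qquad P_\pm=q_{\pm1}R_\pm-\tau q_{\pm3}=zP_0\pm\nu P_1 .$$
Explicitly,
$$R_0=32+36z-4m+z^2-m^2-\tau,\qquad R_1=56+10z-2m,$$
$$P_0=(1+\ell)(R_0-\tau)+2R_1-8\theta,\qquad P_1=2R_0+(z+m)R_1-6\tau .$$

Expansion along the middle row gives $\mathcal D=q_0P_+P_--\tau(R_+P_-+R_-P_+)$. That is,
$$\mathcal D/z^2=(\ell-1)\,\mathcal U-2\theta\,\mathcal V,\qquad \mathcal U=P_1^2-zP_0^2,\qquad \mathcal V=R_0P_0-R_1P_1 .$$

These are polynomials in $z$ with coefficients in $\mathbb Q(\sqrt6)$. The constant term of $\mathcal D/z^2$ is exactly zero, because
$$\mathcal U(0)=4096,\qquad\mathcal V(0)=512(4+\sqrt6),\qquad\theta(0)=2\sqrt6-4 .$$
The next coefficient is $256(316-129\sqrt6)$. The table lists all coefficients, rounded to four decimals.

| Power of $z$ | $P_0$ | $P_1$ | $\mathcal U$ | $\mathcal V$ | $\mathcal D/z^2$ |
|---|---|---|---|---|---|
| 0 | 215.1918 | 64 | 4096 | 3302.1387 | 0 |
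| 1 | 59.6849 | 238.3837 | −15794.4162 | −6321.0219 | 4.0507 |
| 2 | −35.2797 | −55.9029 | 23983.8037 | 3154.8621 | −41.4707 |
| 3 | 3.3381 | −5.0180 | −15673.4377 | 425.4500 | 175.2148 |
| 4 | −7.1947 | −3.4472 | 3066.1662 | −12.6707 | −337.8292 |
| 5 | 1.5512 | | 370.8799 | −399.1926 | 412.7924 |
| 6 | | | 837.3294 | 106.2243 | −836.5508 |
| 7 | | | −669.3693 | −39.1522 | 754.8258 |
| 8 | | | 169.3699 | 23.4143 | −452.8064 |
| 9 | | | −62.1196 | −3.1814 | 250.9082 |
| 10 | | | 22.3212 | | −118.7093 |
| 11 | | | −2.4063 | | 32.6100 |
| 12 | | | | | −3.2347 |

Let $0<z\le0.251$. In the last column, each of the pairs of terms with powers $(7,8)$, $(9,10)$ and $(11,12)$ has a positive sum. Also $412.79-836.56z>200$. Rounding the remaining coefficients downward, we obtain
$$\mathcal D/z^3>\Psi(z):=4.05-41.48z+175.2z^2-337.9z^3+200z^4 .$$

On this interval, $\Psi'(z)\le-41.48+350.4z-812z^2$. The right-hand side is negative, since $350.4^2<4\cdot41.48\cdot812$. Therefore $\Psi(z)\ge\Psi(0.251)>0.12$. ∎

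## References

[1] G.M. Chechin, V.P. Sakhnenko, Physica D **117** (1998) 43.

[2] G.M. Chechin, N.V. Novikova, A.A. Abramenko, Bushes of vibrational modes for Fermi–Pasta–Ulam chains, Physica D **166** (2002) 208.

[3] B. Rink, Symmetric invariant manifolds in the Fermi–Pasta–Ulam lattice, Physica D **175** (2003) 31.

[4] G.M. Chechin, D.S. Ryabov, K.G. Zhukov, Stability of low-dimensional bushes of vibrational modes in the Fermi–Pasta–Ulam chains, Physica D **203** (2005) 121; arXiv:nlin/0403040.

[5] P. Poggi, S. Ruffo, Exact solutions in the FPU oscillator chain, Physica D **103** (1997) 251.

[6] G.M. Chechin, K.G. Zhukov, Stability analysis of dynamical regimes in nonlinear systems with discrete symmetries, arXiv:nlin/0506013.

[7] T. Dauxois, R. Khomeriki, F. Piazza, S. Ruffo, The anti-FPU problem, arXiv:nlin/0409049.

[8] G.M. Chechin, D.S. Ryabov, Stability of nonlinear normal modes in the FPU-$\beta$ chain in the thermodynamic limit, Phys. Rev. E **85** (2012) 056601; arXiv:1112.0399.

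[9] M. Leo, R.A. Leo, Phys. Rev. E **76** (2007) 016216.

[10] L. Peng, W. Fu, Y. Zhang, H. Zhao, Instability dynamics of nonlinear normal modes in the Fermi–Pasta–Ulam–Tsingou chains, arXiv:2010.04876.

[11] V.A. Yakubovich, V.M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley, 1975.

[12] W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.

[13] H. Yoshida, Celestial Mechanics **32** (1984) 73.

[14] K. Yoshimura, Modulational instability of zone boundary mode in nonlinear lattices: rigorous results, Phys. Rev. E **70** (2004) 016611.

[15] B. Kabil, L.M. Rodrigues, Spectral validation of the Whitham equations for periodic waves of lattice dynamical systems, arXiv:1504.04982.
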